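\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Conj}{Conj}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\hE}{\widehat E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gelfand characters and a conjecture of Fields]{Gelfand characters of wreath products\\ and a conjecture of Fields}
\author{Claude}
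\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove a conjecture of Fields from 1971, according to which the sum of all the entries in the character table of a finite group is at least the sum of the character degrees. For every prime $p$, the ratios of these two sums for $p$-groups are dense in $(0,\infty)$. The proofs use Gelfand characters of wreath products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The table sum and the degree sum}

Let $G$ be a finite group. Its \emph{Gelfand character} is
\[
\Gamma_G:=\sum_{\chi\in\Irr(G)}\chi ,
\]
so that the values of $\Gamma_G$ are the column sums of the character table. Define the \emph{degree sum}, the \emph{table sum} and their ratio by
\[
d(G):=\Gamma_G(1),\qquad s(G):=\sum_{C\in\Conj(G)}\Gamma_G(C),\qquad r(G):=\frac{s(G)}{d(G)} .
\]
Solomon~\cite{Solomon} observed that the sum of the row of $\chi$ is the multiplicity of $\chi$ in the conjugation representation of $G$, and deduced that $|\Conj(G)|\le s(G)\le|G|$. For recent work on row sums, see~\cite[\S 8]{Robinson} and~\cite{Schroeder}. Thus $s(G)$ counts the irreducible constituents of the conjugation representation, while $d(G)$ counts those of the regular representation, which has the same dimension.

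\begin{conjecture}[Fields~\cite{Fields}; see~\cite{ADP}]\label{conj}
Every finite group $G$ satisfies $s(G)\ge d(G)$.
\end{conjecture}

If all the irreducible representations of $G$ are realizable over the reals then, by the Frobenius--Schur theorem, $\Gamma_G(g)$ is the number of square roots of $g$. No column sum is then negative, and the inequality holds. It also holds for groups of nilpotency class two (Remark~\ref{rem:class2}). Ayyer, Dey and Paul~\cite{ADP} took up the conjecture, and added the prediction that equality characterizes abelian groups. They proved this stronger form for the finite irreducible Coxeter groups and for the generalized symmetric groups $\ZZ_m\wr S_n$. Individual column sums are known to be negative in some groups, but we know of no earlier counterexample to Conjecture~\ref{conj}.

We show that the conjecture is false, and that no positive constant factor repairs it.

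\begin{theorem}\label{t:main}
For every prime $p$, the set $\{r(G):G\text{ is a finite $p$-group}\}$ is dense in $(0,\infty)$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} fails for nilpotent groups and for groups of odd order, and $\inf_G r(G)=0$.
\end{corollary}

\subsection{Wreath products and their role}

Our first construction resembles the treatment of root enumerators in the Weyl group $D_n$ by Adin, Heged\H{u}s and Roichman~\cite{AHR}. The group $D_n$ differs from the wreath product $\ZZ_2\wr S_n$ by a factor of two. Its root enumerator therefore splits into an untwisted and a twisted term, and each term has an exponential generating function. We use an analogous splitting for the Gelfand character, which in a Weyl group is the square root enumerator. In our setting the factor of two comes from a central extension rather than from a subgroup.

\begin{definition}\label{def:W}
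Let $H$ be a finite group with a central involution $z$. For $n\ge1$, the \emph{central wreath product} is
\[
W_n:=(H\wr S_n)/K_n,\qquad
K_n:=\{(z^{e_1},\dots,z^{e_n}):e_1+\dots+e_n\text{ is even}\}.
\]
\end{definition}

Both terms contribute to the degree sum of $W_n$, but only the untwisted one contributes to the table sum. Comparing their generating functions shows that a single negative central column in $H$ suffices to refute the conjecture.

\begin{theorem}\label{t:W}
If $\Gamma_H(z)<0$ then, as $n\to\infty$,
\[
r(W_n)\le n^{O(1)}e^{-c\sqrt n},\qquad\text{where } c=\frac{|\Gamma_H(z)|}{\sqrt{|H|/2}} .
\]
There is such a group $H$ of order $128$, with $c=1/2$.
\end{theorem}

The role of $S_n$ here is to merge many columns into one, while leaving the negative central column alone. A second wreath product construction shows that any group of automorphisms can play this role.

\begin{definition}
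Let a finite group $M$ act by automorphisms on a finite group $N$. The \emph{fused table sum} $s_M(N)$ is the sum of $\Gamma_N(C)$ over representatives $C$ of the $M$-orbits on $\Conj(N)$.
\end{definition}

\begin{theorem}\label{t:fusion}
For every prime $p$, the number $s_M(N)/d(N)$ is a limit of ratios $r(G)$, where each $|G|$ is $|N||M|$ times a power of $p$.
\end{theorem}

See Theorem~\ref{t:fusion2} below. Theorem~\ref{t:main} will be proved by applying this result to a $p$-group $N$ of class two, with $M$ a unitriangular group.

Section~\ref{sec:prel} collects background. In Section~\ref{sec:gf} we compute a generating function for Gelfand characters of wreath products, and in Section~\ref{sec:W} we use it to prove Theorem~\ref{t:W}. Theorem~\ref{t:fusion} is proved in Section~\ref{sec:fusion}, and Theorem~\ref{t:main} in Section~\ref{sec:p}. Section~\ref{sec:final} contains remarks and open problems.

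\section{Preliminaries}\label{sec:prel}

\subsection{Basic notation}

We write $\Omega^g$ for the set of fixed points of $g$ on $\Omega$, and $H_\omega$ for the stabilizer of $\omega$ in $H$. For a conjugacy class $c$, $|Z_c|$ is the order of the centralizer of one of its elements.

The function $\Gamma_G$ is invariant under group automorphisms. It is also invariant under field automorphisms, so its values are integers. We have $|\Gamma_G(g)|\le d(G)$ and $\sqrt{|G|}\le d(G)\le|G|$, with $d(G)=|G|$ only for abelian $G$. The numbers $d$, $s$ and $r$ are multiplicative under direct products. Finally,
\begin{equation}\label{eq:pairs}
s(G)=\frac1{|G|}\sum_{\substack{g,h\in G\\ gh=hg}}\Gamma_G(g).
\end{equation}

\subsection{Abelian normal subgroups}

Let $H$ act on a finite abelian group $E$. We write both $E$ and its dual $\hE$ additively, with the $H$-invariant pairing $\langle\mu,e\rangle\in\mathbb C^\times$.

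\begin{lemma}\label{t:little}
For $e\in E$ and $g\in H$,
\[
\Gamma_{E\rtimes H}(e,g)=\sum_{\mu\in\hE^g}\langle\mu,e\rangle\,\Gamma_{H_\mu}(g).
\]
\end{lemma}

\begin{proof}
The irreducible characters of $E\rtimes H$ are induced from the characters $\mu\psi$ of $E\rtimes H_\mu$, where $\mu$ runs over orbit representatives in $\hE$ and $\psi\in\Irr(H_\mu)$; see~\cite[\S 8.2]{Serre}. Sum over $\psi$ and apply the formula for an induced character.
\end{proof}

\begin{lemma}\label{t:class2}
Let $Y$ be a central subgroup of $N$ such that $V:=N/Y$ is abelian. For $\theta\in\Irr(Y)$ let $R_\theta:=\{gY:\theta([g,N])=1\}$. Then $\Gamma_N$ vanishes outside $Y$, and
\[
\Gamma_N(y)=\sum_{\theta\in\Irr(Y)}\sqrt{|V||R_\theta|}\;\theta(y)\qquad(y\in Y).
\]
\end{lemma}

\begin{proof}
Multiplication by a linear character of $V$ preserves $\Gamma_N$, which gives the first claim. Let $\chi\in\Irr(N)$ lie over $\theta$. Then $\chi(g)=\theta([g,a])\chi(g)$ for all $a\in N$. Hence $\chi(g)=0$ unless $gY\in R_\theta$, in which case $g$ acts as a scalar. From $\langle\chi,\chi\rangle=1$ we get $\chi(1)^2=|V|/|R_\theta|$. The squared degrees of the characters over $\theta$ add up to $|V|$, so there are $|R_\theta|$ of them.
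\end{proof}

\begin{remark}\label{rem:class2}
Summing over $y$ gives $s(N)=|N|\ge d(N)$ for every group $N$ of class at most two.
\end{remark}

\subsection{Characters of wreath products}\label{subsec:wreath}

We recall some facts from~\cite[Ch.~I, App.~B]{Macdonald}. A conjugacy class $\mu$ of $H\wr S_n$ is determined by the numbers $a_{j,c}$ of cycles of length $j$ and class $c\in\Conj(H)$. Its centralizer has order
\[
|Z_\mu|=\prod_{j,c}a_{j,c}!\,(j|Z_c|)^{a_{j,c}} .
\]
Let $t_{j,c}$ be indeterminates, and denote
\[
t^\mu:=\prod_{j,c}t_{j,c}^{a_{j,c}},\qquad
P_j^\chi:=\sum_c\frac{\chi(c)}{|Z_c|}\,t_{j,c}\quad(\chi\in\Irr(H)).
\]
The irreducible characters $\chi^\lambda$ of $H\wr S_n$ are indexed by families $\lambda=(\lambda(\chi))_{\chi\in\Irr(H)}$ of partitions of total size $n$. They satisfy
\begin{equation}\label{eq:ch}
\sum_\mu\chi^\lambda(\mu)\frac{t^\mu}{|Z_\mu|}=\prod_\chi\mathsf s_{\lambda(\chi)}[P^\chi],
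\end{equation}
where $\mathsf s_\nu[P^\chi]$ is the Schur function with each power sum $\mathsf p_j$ replaced by $P_j^\chi$. The restriction of $\chi^\lambda$ to $H^n$ is a sum of outer products, in each of which $\chi$ occurs $|\lambda(\chi)|$ times.

\section{Generating function for Gelfand characters}\label{sec:gf}

\subsection{Main result}

For $\cX\subseteq\Irr(H)$, let $\Gamma_n^\cX$ be the sum of the characters $\chi^\lambda$ of $H\wr S_n$ such that $\lambda(\chi)$ is empty for all $\chi\notin\cX$.

\begin{theorem}\label{t:gf}
For every $\cX\subseteq\Irr(H)$,
\[
\sum_{n\ge0}\sum_\mu\Gamma_n^\cX(\mu)\frac{t^\mu}{|Z_\mu|}
=\exp\Biggl(\sum_{\chi\in\cX}\Bigl(\sum_{j\text{ odd}}\frac{P_j^\chi}{j}+\sum_{j\ge1}\frac{(P_j^\chi)^2}{2j}\Bigr)\Biggr).
\]
\end{theorem}

\begin{proof}
The classical identity~\cite[Ch.~I, \S 5, Ex.~4]{Macdonald} reads
\[
\sum_\nu\mathsf s_\nu=\prod_i\frac1{1-x_i}\prod_{i<i'}\frac1{1-x_ix_{i'}}
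=\exp\Bigl(\sum_{j\text{ odd}}\frac{\mathsf p_j}{j}+\sum_{j\ge1}\frac{\mathsf p_j^2}{2j}\Bigr).
\]
Sum~\eqref{eq:ch} over $\lambda$, and apply this identity once for each $\chi\in\cX$.
\end{proof}

\begin{remark}
For $H=\ZZ_2$ and $\cX=\Irr(H)$ this is the case $k=2$ of the generating function for $k$-th root enumerators in~\cite{AHR}. Column sums for cyclic $H$ are computed in~\cite{ADP}.
\end{remark}

\subsection{Degrees and columns}

Define the \emph{weighted involution numbers} $I_n(u,v)$ by
\[
\sum_{n\ge0}I_n(u,v)\frac{\tau^n}{n!}=e^{u\tau+v\tau^2/2}.
\]
Thus $I_n(u,v)$ counts the partial matchings on $n$ points, with weight $u$ for each unmatched point and $v$ for each pair. Setting all the indeterminates except $t_{1,\{1\}}$ to zero in Theorem~\ref{t:gf} gives the following.

\begin{corollary}\label{t:degree}
$\Gamma_n^\cX(1)=I_n\bigl(\sum_{\chi\in\cX}\chi(1),\ \sum_{\chi\in\cX}\chi(1)^2\bigr)$.
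\end{corollary}

\begin{corollary}\label{t:column}
Let $X$ be a finite group. If a class $\mu$ of $X\wr S_n$ has $n-e$ cycles, then
\[
|\Gamma_{X\wr S_n}(\mu)|\le 2^e\,I_{n-e}(d(X),|X|).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:gf} with $H=X$ and $\cX=\Irr(X)$, and substitute $t_{j,c}=j|Z_c|\tau_{j,c}$. By column orthogonality,
\[
\sum_{n,\mu}\Gamma_{X\wr S_n}(\mu)\prod_{j,c}\frac{\tau_{j,c}^{a_{j,c}}}{a_{j,c}!}
=\exp\Bigl(\sum_{j\text{ odd}}\sum_c\Gamma_X(c)\tau_{j,c}+\frac12\sum_{j,c}j|Z_c|\,\tau_{j,c}\tau_{j,c^{-1}}\Bigr).
\]
By the exponential formula, $\Gamma_{X\wr S_n}(\mu)$ is therefore a weighted sum over partial matchings on the cycles of $\mu$. An unmatched cycle must have odd length, and its weight is $\Gamma_X(c)$. Two matched cycles must have the same length $j$ and mutually inverse classes, and their weight is $j|Z_c|$.

Now $|\Gamma_X(c)|\le d(X)$ and $|Z_c|\le|X|$. Since $j\le2^{j-1}$, the product of all the cycle lengths is at most $2^e$.
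\end{proof}

\section{Proof of Theorem~\ref{t:W}}\label{sec:W}

\subsection{Growth of weighted involution numbers}

The following lemma is a weighted form of an estimate of Chowla, Herstein and Moore~\cite{CHM}.

\begin{lemma}\label{t:growth}
Let $v\ge1$, $u\ge\sqrt v$ and $\delta\ge0$. For $0\le e\le n$,
\[
I_{n-e}(u,v)\le\frac{I_n(u,v)}{\sqrt{e!}}
\qquad\text{and}\qquad
I_n(u+\delta,v)\ge\Bigl(1+\frac{\delta}{u+\sqrt{nv}}\Bigr)^nI_n(u,v).
\]
\end{lemma}

\begin{proof}
Let $Q_m:=I_m(u,v)/I_{m-1}(u,v)$. Then $Q_1=u$ and $Q_{m+1}=u+mv/Q_m$. We claim that
\[
\sqrt{mv}\le Q_m\le u+\sqrt{(m-1)v}\qquad(m\ge1).
\]
This is clear for $m=1$. If it holds for $m$, then $Q_{m+1}\le u+\sqrt{mv}$, and
\[
Q_{m+1}\ge u+2\sqrt{mv}-Q_m\ge2\sqrt{mv}-\sqrt{(m-1)v}\ge\sqrt{(m+1)v}.
\]
The lower bound on $Q_m$ gives the first inequality of the lemma. The upper bound gives $I_{n-i}(u,v)\ge(u+\sqrt{nv})^{-i}I_n(u,v)$. The second inequality now follows from
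\[
I_n(u+\delta,v)=\sum_i\binom ni\delta^iI_{n-i}(u,v).\qedhere
\]
\end{proof}

\subsection{The untwisted and the twisted term}

Let $H$ and $z$ be as in Definition~\ref{def:W}, and denote $X:=H/\langle z\rangle$ and $v:=|X|$. Let $\cX_\pm$ be the set of $\chi\in\Irr(H)$ with $\chi(z)=\pm\chi(1)$, and let $d_\pm$ be the sum of their degrees. Then $d_+=d(X)$ and $\Gamma_H(z)=d_+-d_-$. In each of the two sets the squared degrees add up to $v$.

\begin{proposition}\label{t:split}
For $n\ge1$,
\[
d(W_n)=I_n(d_+,v)+I_n(d_-,v)
\qquad\text{and}\qquad
s(W_n)\le2\sum_{\mu\in\Conj(X\wr S_n)}|\Gamma_{X\wr S_n}(\mu)|.
\]
\end{proposition}

\begin{proof}
Consider the restriction of $\chi^\lambda$ to $H^n$, described in Subsection~\ref{subsec:wreath}. It shows that $K_n\le\ker\chi^\lambda$ if and only if $\lambda$ is supported entirely on $\cX_+$ or entirely on $\cX_-$. Hence
\[
\Gamma_{W_n}=\Gamma_n^{\cX_+}+\Gamma_n^{\cX_-},
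\]
and Corollary~\ref{t:degree} gives $d(W_n)$.

The image $\bar z$ of $(z,1,\dots,1)$ is a central involution of $W_n$, and $W_n/\langle\bar z\rangle\cong X\wr S_n$. Multiplication by $\bar z$ permutes the classes of $W_n$ and changes the sign of $\Gamma_n^{\cX_-}$. The twisted term therefore sums to zero over the classes. The untwisted term is the inflation of $\Gamma_{X\wr S_n}$, and at most two classes of $W_n$ lie over each class of $X\wr S_n$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{t:W}]
Let $\kappa:=|\Conj(X)|$, and consider the classes of $X\wr S_n$ with $n-e$ cycles. Shorten each cycle of length at least two by one. This gives a partition of $e$ whose parts are colored with $\kappa$ colors, and there are at most $(2\kappa)^e$ of these. The cycles of length one can be chosen in at most $(n+1)^\kappa$ ways. By Proposition~\ref{t:split}, Corollary~\ref{t:column} and Lemma~\ref{t:growth},
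\[
s(W_n)\le2(n+1)^\kappa\,I_n(d_+,v)\sum_{e\ge0}\frac{(4\kappa)^e}{\sqrt{e!}},
\]
and the series converges. On the other hand, $\delta:=d_--d_+=|\Gamma_H(z)|$ is positive, so
\[
d(W_n)\ge I_n(d_-,v)\ge\Bigl(1+\frac{\delta}{d_++\sqrt{nv}}\Bigr)^nI_n(d_+,v)
=e^{\delta\sqrt{n/v}+O(1)}\,I_n(d_+,v).
\]
Divide the first bound by the second.
\end{proof}

\subsection{A group of order 128}

It remains to exhibit $H$. Let the generators $\mathbf i,\mathbf j$ of the quaternion group $Q_8$ act on $B:=\ZZ/8\oplus\ZZ/2$ by
\[
\mathbf i(a,b):=(3a,\,b),\qquad \mathbf j(a,b):=(5a+4b,\,b).
\]
These are commuting involutions, so they define an action of $Q_8$, and $\mathbf k(a,b)=(7a+4b,b)$. Let $E$ be the dual group of $B$, and let $H:=E\rtimes Q_8$. The character $z:(a,b)\mapsto(-1)^b$ of $B$ is invariant, so it is a central involution of $H$.

The stabilizers in $Q_8$ of the points $(a,b)$ are as follows.
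\[
\begin{array}{c|ccc}
 & a=0,4 & a=2,6 & a\text{ odd}\\ \hline
b=0 & Q_8 & \langle\mathbf j\rangle & \{\pm1\}\\
b=1 & \langle\mathbf i\rangle & \langle\mathbf k\rangle & \langle\mathbf j\rangle
\end{array}
\]
Since $d(Q_8)=6$, Lemma~\ref{t:little} gives
\[
\Gamma_H(z)=(2\cdot6+2\cdot4+4\cdot2)-8\cdot4=28-32=-4 .
\]
Thus $c=4/\sqrt{64}=1/2$, and Theorem~\ref{t:W} is proved.

\begin{remark}
The row $b=1$ is an affine action of $(\ZZ/8)^\times$ in which every element has a fixed point, but the whole group has none. Such an action is classical: it underlies Wall's class-preserving outer automorphism~\cite{Wall}.
\end{remark}

\section{Fusion of columns}\label{sec:fusion}

\subsection{Main result}

Let $M$ act on $N$, and let $P$ be a nonabelian $p$-group. For $j,t\ge1$ define
\[
L:=M\times P^j,\qquad H:=(N\rtimes M)\times P^j,\qquad E:=(\FF_pL)^t,\qquad G_{j,t}:=E\rtimes H .
\]
Here $H$ acts on $E$ by left multiplication, through the quotient map $h\mapsto\bar h$ onto $H/N=L$. In other words, $G_{j,t}$ is the wreath product of $\ZZ_p^t$ by $H$ for the action of $H$ on $L$. The following statement contains Theorem~\ref{t:fusion}.

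\begin{theorem}\label{t:fusion2}
For each $j$ the limit $r_j:=\lim_{t\to\infty}r(G_{j,t})$ exists, and
\[
\lim_{j\to\infty}r_j=\frac{s_M(N)}{d(N)} .
\]
If $N$ and $M$ are trivial, then $r_j>1$ for all $j$.
\end{theorem}

\subsection{The table sum of a split extension}

\begin{lemma}\label{t:sformula}
For any finite group $H$ acting on a finite abelian group $E$,
\[
s(E\rtimes H)=\frac1{|H|}\sum_{\substack{g,h\in H\\ gh=hg}}\ \sum_{\mu\in\hE^g}\Gamma_{H_{h\mu-\mu}}(g).
\]
\end{lemma}

\begin{proof}
The elements $(e,g)$ and $(e',h)$ commute if and only if $gh=hg$ and $(g-1)e'=(h-1)e$. Fix commuting $g$ and $h$. For a given $e$, the number of solutions $e'$ is
\[
\frac1{|E|}\sum_{e'\in E}\sum_{\mu\in\hE}\langle\mu,(g-1)e'-(h-1)e\rangle
=\sum_{\mu\in\hE^g}\overline{\langle h^{-1}\mu-\mu,e\rangle}.
\]
Multiply by the formula in Lemma~\ref{t:little} and sum over $e$. Since $h^{-1}\mu-\mu\in\hE^g$, orthogonality gives
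\[
|E|\sum_{\mu\in\hE^g}\Gamma_{H_{h^{-1}\mu-\mu}}(g).
\]
Now use~\eqref{eq:pairs}, and replace $h$ by $h^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fusion2}}

Fix $j$. As $E$ is a permutation module, $\hE\cong(\FF_pL)^t$. A nonzero element of $\FF_pL$ annihilates a proportion of at most $p^{-t}$ of $\hE$. For $h\in H$ define the subgroup
\[
S(h):=\{a\in H:(\bar a-1)(\bar h-1)=0\text{ in }\FF_pL\},
\]
which is the pointwise stabilizer of $(h-1)\hE$ and contains $N$.

All but a proportion $O(p^{-t})$ of the elements $\mu\in\hE$ satisfy $H_\mu=N$ and $H_{h\mu-\mu}=S(h)$ for every $h$. Also, $|\hE^g|\le p^{-t}|E|$ for $g\notin N$. By Lemma~\ref{t:little}, $d(G_{j,t})/|E|\to d(N)$. Together with Lemma~\ref{t:sformula}, this shows that $r_j$ exists and that
\begin{equation}\label{eq:rj}
d(N)\,r_j=\frac1{|H|}\sum_{g\in N}\ \sum_{h\in C_H(g)}\Gamma_{S(h)}(g).
\end{equation}
If $N$ and $M$ are trivial, the right-hand side is the average of the numbers $d(S(h))\ge1$. Since $d(S(1))=d(H)>1$, we get $r_j>1$.

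In general, replacing each $\Gamma_{S(h)}$ in~\eqref{eq:rj} by $\Gamma_N$ gives
\[
\frac1{|H|}\sum_{g\in N}|C_H(g)|\,\Gamma_N(g)=s_M(N).
\]
We now bound the resulting error. Suppose that $\bar a\bar h-\bar a-\bar h+1=0$ with $\bar a,\bar h\ne1$. The coefficient of the identity shows that $p=2$ and $\bar a\bar h=1$, and then $\bar a=\bar h$. Hence $S(h)=N$, except possibly in two cases.
\begin{enumerate}
\item[(a)] $h\in N$. Here $S(h)=H$, and these terms contribute an error of at most
\[
\frac{|N|^2\,(d(H)+|N|)}{|H|}.
\]
This tends to zero as $j\to\infty$, since $d(H)/|H|\le(d(P)/|P|)^j$ and $P$ is nonabelian.
\item[(b)] $\bar h$ has order two. Here $|S(h)|\le2|N|$, so each term changes by at most $3|N|$. Let $\varepsilon$ be the proportion of elements of $P$ with square $1$. Then $\varepsilon<1$, since $P$ is nonabelian. There are at most $\varepsilon^j|H|$ such elements $h$, so the error is at most $3|N|^2\varepsilon^j$.
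\end{enumerate}
This completes the proof.\qed

\section{Counterexamples of prime power order}\label{sec:p}

In this section we construct, for every prime power $q\ge13$, groups $N$ and $M$ whose orders are powers of $q$ and which satisfy $s_M(N)<d(N)$. We then deduce Theorem~\ref{t:main}.

\subsection{Groups defined by bilinear forms}

Let $V$ be a finite-dimensional $\FF_q$-space and $\cB$ a space of bilinear forms on $V$. Let $Y:=\cB^*$, and define $\beta:V\times V\to Y$ by $\beta(v,v')(f):=f(v,v')$. Let $N$ be the set $V\times Y$ with the product
\[
(v,y)(v',y'):=(v+v',\,y+y'+\beta(v,v')).
\]
Every subgroup $M\le GL(V)$ that preserves $\cB$ acts on $N$ by automorphisms. For $f\in\cB$, let $R_f$ be the radical of the alternating form $f(v,v')-f(v',v)$, and let $T(f):=\sqrt{|V||R_f|}$.

\begin{lemma}\label{t:forms}
In this situation,
\[
d(N)=\sum_{f\in\cB}T(f)
\qquad\text{and}\qquad
s_M(N)=\frac1{|M|}\sum_{g\in M}\sum_{f\in\cB}T(gf-f).
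\]
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\FF_q$. The characters of $Y$ are the maps $y\mapsto\psi(y(f))$ with $f\in\cB$. By Lemma~\ref{t:class2}, $\Gamma_N$ is supported on $Y$, and $\Gamma_N(y)=\sum_fT(f)\psi(y(f))$. This gives $d(N)$.

The elements of $Y$ are central, so
\[
s_M(N)=\frac1{|M|}\sum_{g\in M}\sum_{y\in Y^g}\Gamma_N(y).
\]
The annihilator of $Y^g$ in $\cB$ is $(g-1)\cB$, and $|Y^g|=|\cB^g|$. The inner sum therefore equals
\[
|\cB^g|\sum_{f\in(g-1)\cB}T(f)=\sum_{f\in\cB}T(gf-f).\qedhere
\]
\end{proof}

\subsection{A space of forms}

Let $U:=\FF_{q^2}^{\,6}$, regarded as a $12$-dimensional space over $\FF_q$, and let $u\mapsto\bar u$ be the coordinatewise $q$-th power map. Let $V:=U\oplus U^*$, where $U^*$ is the $\FF_q$-dual. Let $\cB$ consist of the forms
\[
f\bigl((u,w),(u',w')\bigr)=w'(Au)+\zeta(u,u'),\qquad Au:=xu+\lambda\bar u .
\]
Here $x$ is any $6\times6$ matrix over $\FF_{q^2}$, $\lambda\in\FF_q$, and $\zeta$ is any $\FF_q$-bilinear form on $U$. The form $f$ determines the triple $(x,\lambda,\zeta)$.

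Let $M$ be the group of upper unitriangular $6\times6$ matrices over $\FF_q$, acting naturally on $U$ and dually on $U^*$. An element $g\in M$ commutes with $u\mapsto\bar u$. It therefore preserves $\cB$, and acts by
\begin{equation}\label{eq:action}
(x,\lambda,\zeta)\mapsto\bigl(gxg^{-1},\ \lambda,\ \zeta(g^{-1}\cdot,g^{-1}\cdot)\bigr).
\end{equation}

Denote $\zeta^-(u,u'):=\zeta(u,u')-\zeta(u',u)$ and $K:=\ker A$. Let $\rho$ be the rank of $\zeta^-$ on $K$, an even number.

\begin{lemma}\label{t:tau}
We have $T(f)=|U|\,\tau(f)$, where $\tau(f):=|K|\,q^{-\rho/2}$. In particular $\tau(f)\ge1$, and $\tau(f)\ge q$ if $K\ne0$.
\end{lemma}

\begin{proof}
A vector $(u,w)$ lies in $R_f$ if and only if $Au=0$ and $w\circ A=\zeta^-(u,\cdot)$. For $u\in K$, the second equation is solvable if and only if $\zeta^-(u,K)=0$, and it then has $|K|$ solutions $w$. Hence $|R_f|=|K|^2q^{-\rho}$. The last assertions hold because $\dim K-\rho/2$ is an integer which is at least $(\dim K)/2$.
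\end{proof}

From now on $f\in\cB$ and $g\in M$ are independent and uniformly distributed. By Lemmas~\ref{t:forms} and~\ref{t:tau},
\begin{equation}\label{eq:ratio}
\frac{s_M(N)}{d(N)}=\frac{\EE\,\tau(gf-f)}{\EE\,\tau(f)} .
\end{equation}
The parameter $\lambda$ plays the part of the twist. It is usually nonzero for $f$, but by~\eqref{eq:action} it always vanishes for $gf-f$.

\subsection{The two averages}

\begin{lemma}\label{t:lower}
If $q\ge3$ then $\EE\,\tau(f)\ge2-2/q$.
\end{lemma}

\begin{proof}
Fix $\lambda\ne0$. For $u\ne0$ the vector $Au$ is uniform in $U$. The expected number of $\FF_q$-lines in $K$ is therefore
\[
m:=\frac{1-q^{-12}}{q-1}.
\]
Consider two distinct $\FF_q$-lines, spanned by $u$ and $u'$. If $u$ and $u'$ are independent over $\FF_{q^2}$, then both lie in $K$ with probability $|U|^{-2}$. Otherwise $u'=cu$ with $c\notin\FF_q$. They cannot then both lie in $K$, because
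\[
A(cu)-c\,Au=\lambda(\bar c-c)\bar u\ne0 .
\]
By Bonferroni's inequality, $K\ne0$ with probability at least $m-m^2/2$. By Lemma~\ref{t:tau}, the average of $\tau$ for this value of $\lambda$ is at least
\[
1+(q-1)\Bigl(m-\frac{m^2}{2}\Bigr)\ge2-q^{-12}-\frac1{2(q-1)}\ge2-\frac1q .
\]
For $\lambda=0$ it is at least $1$. Averaging over $\lambda$ proves the claim.
\end{proof}

\begin{lemma}\label{t:orbits}
$\EE\,|U^g|^2\le57q^{10}$.
\end{lemma}

\begin{proof}
The left-hand side is the number of $M$-orbits on $U\oplus U$, that is, on $6\times4$ matrices over $\FF_q$. The group $M$ can add to each row any vector in the span of the rows below it. Working upward, we may therefore take each row from a fixed set of coset representatives modulo that span, with $0$ representing the zero coset.

At most four rows are then nonzero, and the $i$-th nonzero row from the bottom has at most $q^{5-i}$ possible values. The number of orbits is thus at most $q^{4+3+2+1}\sum_{i=0}^4\binom6i=57q^{10}$.
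\end{proof}

\begin{lemma}\label{t:upper}
$\EE\,\tau(gf-f)\le1+2/q+114/q^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:action}, the form $gf-f$ has parameters $(x_1,0,\zeta_1)$, where
\[
x_1=gxg^{-1}-x,\qquad \zeta_1=\zeta(g^{-1}\cdot,g^{-1}\cdot)-\zeta .
\]
Its kernel $K=\ker x_1$ is an $\FF_{q^2}$-subspace. Fix $\omega\in\FF_{q^2}\setminus\FF_q$. We claim that
\begin{equation}\label{eq:major}
\tau(gf-f)\le1+\sum_{u\in K\setminus\{0\}}\Bigl(\frac1q+\mathbf 1\bigl[\zeta_1^-(u,\omega u)=0\bigr]\Bigr).
\end{equation}
Indeed, if $\zeta_1^-$ vanishes on $K$, then the left-hand side is $|K|$ and all the indicators equal $1$. Otherwise the left-hand side is at most $|K|/q$.

Fix $g$, and average the contribution of each $u\in U\setminus\{0\}$ to~\eqref{eq:major} over $f$.

Suppose first that $gu\ne u$. As $g$ is unipotent, $u$ and $g^{-1}u$ are independent over $\FF_{q^2}$. Hence $x_1u=gx(g^{-1}u)-xu$ is uniform in $U$. Moreover, the four vectors $u$, $\omega u$, $g^{-1}u$, $\omega g^{-1}u$ are independent over $\FF_q$. So $\zeta_1^-(u,\omega u)$ is a nonzero linear function of $\zeta$. It is therefore uniform in $\FF_q$, and it is independent of $x$. The expected contribution of $u$ is $2/(q|U|)$, and all such $u$ together contribute at most $2/q$.

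Suppose now that $gu=u$. Then $x_1u=(g-1)xu$, which vanishes with probability $|U^g|/|U|$. Each term of the sum is at most $2$, so all such $u$ together contribute at most $2|U^g|^2/q^{12}$.

Finally, average over $g$ and apply Lemma~\ref{t:orbits}.
\end{proof}

By~\eqref{eq:ratio} and Lemmas~\ref{t:lower} and~\ref{t:upper}, we obtain the following.

\begin{proposition}\label{t:base}
For every prime power $q\ge13$,
\[
\frac{s_M(N)}{d(N)}\le\frac{q^2+2q+114}{2q^2-2q}<1 .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{t:main}}

Let $q\ge13$ be a power of $p$. The groups $N$ and $M$ above are $p$-groups. By Proposition~\ref{t:base} and Theorem~\ref{t:fusion}, there is a $p$-group with ratio $a<1$. Here $a>0$, since table sums are positive.

Let $\epsilon>0$. Theorem~\ref{t:fusion2}, applied with trivial $N$ and $M$, gives a $p$-group with ratio $b\in(1,1+\epsilon)$. Direct products of these two groups realize all the ratios $a^ib^j$. Given $y>0$, choose $i$ with $a^i<y$, and let $j$ be minimal with $a^ib^j\ge y$. Then $y\le a^ib^j<(1+\epsilon)y$.\qed

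\section{Final remarks and open problems}\label{sec:final}

\subsection{Power bounds}

Direct powers of a counterexample show that $s(G)\le d(G)^\gamma$ for some fixed $\gamma<1$ and infinitely many groups $G$. There is, however, a bound of this shape in the other direction.

\begin{proposition}
Every finite group satisfies $s(G)\ge d(G)^{2/3}$.
\end{proposition}

\begin{proof}
The conjugation representation has dimension $|G|$ and $s(G)$ irreducible constituents, each of degree at most $\sqrt{|G|}$. Hence $|G|\le s(G)^2$. By the Cauchy--Schwarz inequality, $d(G)^2\le|\Conj(G)|\,|G|\le s(G)^3$.
\end{proof}

\begin{problem}
Determine the infimum of $\log s(G)/\log d(G)$ over nontrivial finite groups. By the above, it lies in $[2/3,1)$.
\end{problem}

\subsection{Smaller counterexamples}

The groups constructed here are very large, and we have made no attempt to minimize their order or their nilpotency class. By Remark~\ref{rem:class2}, a nilpotent counterexample has class at least three.

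\begin{problem}
What is the smallest nilpotency class of a counterexample to Conjecture~\ref{conj}? Does the conjecture hold for finite simple groups?
\end{problem}

Our results refute the inequality in the strengthened conjecture of~\cite{ADP}, but they do not decide its equality clause.

\begin{problem}
Is there a nonabelian finite group $G$ with $s(G)=d(G)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHR}
R.~M. Adin, P.~Heged\H{u}s and Y.~Roichman,
\emph{Higher Lie characters and root enumeration in classical Weyl groups},
arXiv preprint, December 2023.

\bibitem{ADP}
A.~Ayyer, H.~K. Dey and D.~Paul,
\emph{How large is the character degree sum compared to the character table sum for a finite group?},
arXiv:2406.06036.

\bibitem{CHM}
S.~Chowla, I.~N. Herstein and W.~K. Moore,
\emph{On recursions connected with symmetric groups I},
Canad. J. Math. \textbf{3} (1951), 328--334.

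\bibitem{Fields}
K.~L. Fields,
\emph{Inequalities concerning the characters of a finite group},
Proc. Amer. Math. Soc. \textbf{27} (1971), 289--290.

\bibitem{Macdonald}
I.~G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Robinson}
G.~R. Robinson,
\emph{A generalized character related to the $p$-local structure and representation theory of a finite group},
arXiv:2505.03976.

\bibitem{Schroeder}
C.~A. Schroeder,
\emph{Refining invariants of finite groups with class functions},
arXiv:2609.26464.

\bibitem{Serre}
J.-P. Serre,
\emph{Linear Representations of Finite Groups},
Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{Solomon}
L.~Solomon,
\emph{On the sum of the elements in the character table of a finite group},
Proc. Amer. Math. Soc. \textbf{12} (1961), 962--963.

\bibitem{Wall}
G.~E. Wall,
\emph{Finite groups with class-preserving outer automorphisms},
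J. London Math. Soc. \textbf{22} (1947), 315--320.

\end{thebibliography}

\end{document}
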